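\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\val}[1]{[\![#1]\!]_v}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Counter-factual definiteness and the EPR paradox\\ in weakly entangled pastings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a pair of spin-half particles, all Boolean blocks generated by product states can be pasted together without losing definite truth-values, whereas the full Hilbert lattice admits no consistent assignment of them. In the present paper, the transition between these two cases is determined. It is shown that there is no threshold of entanglement: the states locally equivalent to any one entangled state already contain a Kochen--Specker contradiction. Weak entanglement must, however, be paid for by the number of blocks. If all states used have concurrence at most $\eps$, then $\Theta(1/\eps)$ blocks are necessary and sufficient, both to refute counter-factual definiteness as a whole and to refute the particular truth-value on which the EPR inference rests. For real states the first of these numbers is asymptotic to $\pi^2/(4\eps)$, and it equals $p^2$ exactly when $\eps=\tan^2(\pi/2p)$ for an odd $p\ge5$. For complex states it is determined up to the factor $2^{1/6}+o(1)$.
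\end{abstract}

\section{Introduction}

In quantum logic, a testable proposition about a system is a closed subspace of its Hilbert space, and propositions that can be tested together generate a Boolean algebra, or \textit{block} \cite{BvN}. Take Bohm's version of the EPR experiment \cite{EPR,Bohm}. Once the first spin of a singlet has been found to point up the $z$-axis, one has the factual truth-value
\begin{equation}\label{FACT}
  \val{Z}=1,\qquad Z=|z+\rangle\otimes|z-\rangle .
\end{equation}
The EPR inference goes on to grant a truth-value to the spin of the second particle along the $x$-axis. Given (\ref{FACT}), this amounts to
\begin{equation}\label{COUNTER}
  \val{X_\pm}\in\{0,1\},\qquad X_\pm=|z+\rangle\otimes|x\pm\rangle .
\end{equation}

Bolotin \cite{Bolotin} calls the assumption that such values always exist \textit{the hypothesis of propositional counter-factual definiteness}. He argues that the inference is stopped if the blocks are left unpasted, because incompatible propositions then lie in no common ordered set. This withholds the value (\ref{COUNTER}), but it does not make that value contradictory, since unrelated blocks can be valued independently. A contradiction does appear at the opposite extreme, provided that truth-values obey the truth tables inside each block. In the fully pasted lattice no total assignment exists \cite{KS}, and even (\ref{FACT}) and (\ref{COUNTER}) alone are inconsistent \cite{Pitowsky,ACS}.

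What separates the extremes is entanglement. Bengtsson \cite{Bengtsson} observed that the product states of two spins can be valued consistently while the maximally entangled ones cannot, and he suggested extending the valuation outwards from the product states. Wright and Kunjwal \cite{WK} proved that every Kochen--Specker set for any number of spin-half particles contains an entangled state. These results say that some entanglement is needed, but not how much.

The purpose of this paper is to find how much. Let $N(\eps)$ be the least number of blocks whose pasting admits no total assignment, when every state involved has concurrence at most $\eps$. Let $N_{\mathbb R}(\eps)$ be the same number for real states. It will be shown that
\begin{equation}\label{MAINR}
  \left(\frac{\pi}{2\arctan\sqrt\eps}\right)^{2}
  \le N_{\mathbb R}(\eps)<
  \left(\frac{\pi}{2\arctan\sqrt\eps}+2\right)^{2}
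  \qquad(0<\eps\le 1/9),
\end{equation}
with equality on the left for infinitely many $\eps$, and that
\begin{equation}\label{MAINC}
  2^{-1/6}\,\frac{\pi^2}{4}
  \le\liminf_{\eps\to0}\eps N(\eps)
  \le\limsup_{\eps\to0}\eps N(\eps)\le\frac{\pi^2}{4}.
\end{equation}
Moreover, all the states can be taken to be locally equivalent to any one prescribed entangled state. The same order $1/\eps$ is necessary and sufficient to refute the single counter-factual value (\ref{COUNTER}).

The real configurations behind the upper bound in (\ref{MAINR}) are not new. They belong to the family of parity proofs of Elford and Lison\v{e}k \cite{EL}, recently extended by Favacchio \cite{Favacchio}. What is added here is that they are weakly entangled, that they can be deformed to any larger concurrence, and that they are optimal.

\section{Definitions and preliminaries}

Throughout, $\mathcal H=\mathbb C^2\otimes\mathbb C^2$, $|0\rangle=|z+\rangle$, $|1\rangle=|z-\rangle$, and a ray is denoted by any unit vector in it. Put
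\begin{equation}
  J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  \Theta=J\otimes J,\qquad
  r(t)=\cos t\,|0\rangle+\sin t\,|1\rangle .
\end{equation}
The matrix $\Theta$ is real, symmetric and traceless, and $\Theta^2=\hat1$. For a unit vector $a\in\mathbb C^2$, the vector $\tilde a=J\bar a$ is a unit vector orthogonal to $a$.

\begin{definition}
The concurrence \textnormal{\cite{Wootters}} of a ray $u=\sum u_{st}|s\rangle\otimes|t\rangle$ is
\begin{equation}
  C(u)=|u^{T}\Theta u|=2\,|u_{00}u_{11}-u_{01}u_{10}|\in[0,1].
\end{equation}
\end{definition}

It vanishes exactly on product rays. By the Schmidt decomposition, two rays are related by a local unitary if and only if their concurrences are equal.

\begin{definition}
A context $\Sigma$ is a set of four mutually orthogonal rays. Its block is the Boolean algebra of the subspaces spanned by subsets of $\Sigma$, and $C(\Sigma)$ is the largest concurrence of its rays. A collection $\mathcal O$ is a finite set of contexts. It is an $\eps$-collection if $C(\Sigma)\le\eps$ for all $\Sigma\in\mathcal O$, and it is real if all its rays are spanned by real vectors.
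\end{definition}

\begin{definition}
A valuation of $\mathcal O$ is a partial map from its rays to $\{0,1\}$, that is, to false and true. It is admissible \textnormal{\cite{ACS}} if in every context of $\mathcal O$:
\begin{enumerate}
\item[(a)] when one ray is true, the other three are false;
\item[(b)] when three rays are false, the fourth is true.
\end{enumerate}
\end{definition}

Pasting enters through the requirement that a ray shared by several contexts has one value. The rules (a) and (b) are the truth tables for the atoms of a Boolean algebra. They are assumed here as rules of logic, with no reference to probabilities of outcomes.

\begin{definition}
$\mathcal O$ is a Kochen--Specker (KS) collection if it has no total admissible valuation, i.e., none with exactly one true ray in each context. The least size of a KS $\eps$-collection is $N(\eps)$, and the least size of a real one is $N_{\mathbb R}(\eps)$.
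\end{definition}

The next fact allows one to use an orthogonality relation without raising the concurrence.

\begin{lemma}\label{LINK}
If a ray $u$ is orthogonal to a product ray $a\otimes b$, then both belong to a context $\Sigma$ with $C(\Sigma)=C(u)$. If both rays are real, $\Sigma$ can be chosen real.
\end{lemma}

\begin{proof}
Write $u=\xi\,\tilde a\otimes b+\zeta\,\chi\otimes\tilde b$ with a unit vector $\chi$, and put $u'=\bar\zeta\,\tilde a\otimes b-\bar\xi\,\chi\otimes\tilde b$. Then $\{u,\,u',\,a\otimes b,\,\tilde\chi\otimes\tilde b\}$ is a context, and $C(u')=2|\xi\zeta\det(\tilde a,\chi)|=C(u)$.
\end{proof}

\section{Logic account of the EPR inference under weak entanglement}\label{SEPR}

Consider first the particular value (\ref{COUNTER}). The argument below chains true-implies-true steps, as in \cite{KS,ACS}. Like Hardy's argument \cite{Hardy}, each step uses the perfect correlations of a partially entangled state.

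\begin{theorem}\label{TEPR}
Let $0<\eps\le1/\sqrt2$. There is a real $\eps$-collection of at most $100/\eps$ contexts, containing the rays $Z$ and $X_\pm$, such that no admissible valuation with $\val{Z}=1$ gives a value to $X_+$ or to $X_-$. Every $\eps$-collection with this property has at least $\pi^2/(48\eps)$ contexts.
\end{theorem}

The lower bound is proved in Section \ref{SLOW}.

\begin{proof}[Proof of the upper bound]
Begin with the three product contexts
\begin{equation}
  \{|z\pm\rangle\otimes|z\pm\rangle\},\qquad
  \{|z\pm\rangle\otimes|x\pm\rangle\},\qquad
  \{|z+\rangle\otimes|z\pm\rangle,\ |z-\rangle\otimes|x\pm\rangle\},
\end{equation}
where the signs vary independently. If $Z$ is true, the third context makes both rays $|z-\rangle\otimes|x\pm\rangle$ false. If either of $X_\pm$ has a value, the second context then makes one of them true. So $r(0)\otimes b$ and $r(0)\otimes b'$ are both true, where $b=|z-\rangle$ and $b'$ is one of $|x\pm\rangle$. In either case one can write $b'=(b+b^\perp)/\sqrt2$ with a real unit vector $b^\perp$ orthogonal to $b$.

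The following \textit{deduction} will be used repeatedly. Suppose that three rays of a context are each orthogonal to a true ray, and that each of these three orthogonal pairs contains a product ray. After three linking contexts from Lemma \ref{LINK} are added, rules (a) and (b) make the fourth ray true. A deduction thus uses at most four contexts.

Assume that $r(t)\otimes b$ and $r(t)\otimes b'$ are true. For $0<\varphi<\pi/2$ define the rays
\begin{equation}
\begin{split}
  \psi&\propto r(t)\otimes b+\cos\varphi\;r(t+\varphi)\otimes b^\perp,\\
  \psi'&\propto\cos\varphi\;r(t)\otimes b-r(t+\varphi)\otimes b^\perp .
\end{split}
\end{equation}
Both have concurrence $c=2\cos\varphi\sin\varphi/(1+\cos^2\varphi)$, which takes every value in $(0,1/\sqrt2\,]$. They form a context with $r(t+\frac\pi2)\otimes b$ and $r(t+\varphi+\frac\pi2)\otimes b^\perp$. These last two rays are orthogonal to $r(t)\otimes b$, and $\psi'$ is orthogonal to $r(t)\otimes b'$. Hence $\psi$ is true.

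The partial inner product of $\psi$ with $b'$ is proportional to
\begin{equation}
  r(t)+\cos\varphi\;r(t+\varphi)\propto r(t+\delta),\qquad \tan\delta=c/2 .
\end{equation}
Put $s=t+\delta$, so that $r(s+\frac\pi2)\otimes b'$ is orthogonal to $\psi$. In the context $\{r(s),r(s+\frac\pi2)\}\otimes\{b',\tilde b'\}$, the two rays with the factor $\tilde b'$ are orthogonal to $r(t)\otimes b'$. Hence $r(s)\otimes b'$ is true.

In the context $\{r(s),r(s+\frac\pi2)\}\otimes\{b,b^\perp\}$, the ray $r(s+\frac\pi2)\otimes b$ is orthogonal to $r(s)\otimes b'$, and the two rays with the factor $b^\perp$ are orthogonal to $r(t)\otimes b$. Hence $r(s)\otimes b$ is true as well.

Three deductions have thus advanced $t$ by $\delta$. Take $n=\lceil\pi/(2\arctan(\eps/2))\rceil$ and $\delta=\pi/(2n)$, so that $c\le\eps$. After $n$ steps the ray $r(\frac\pi2)\otimes b=|z-\rangle\otimes|z-\rangle$ is true, which contradicts rule (a) in the first context. The two choices of $b'$ together need at most $24n+3$ contexts. Since $\arctan(\eps/2)\ge23\eps/48$, this is at most $79/\eps+27\le100/\eps$.
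\end{proof}

\section{Regarding the amount of entanglement}\label{SLOW}

To show that fewer contexts will not do, one needs a valuation that seldom fails on a weakly entangled context. The one used here applies the hemisphere model of \cite{KS,WK} to the leading Schmidt term of each ray. It is analysed like the random hyperplane rounding of \cite{GW}.

After adjusting phases, a ray with $C(u)<1$ has the Schmidt form
\begin{equation}\label{SCH}
  u=\cos\gamma\;e+\sin\gamma\;\tilde e,\qquad
  e=a\otimes b,\qquad \tilde e=\tilde a\otimes\tilde b,\qquad |\gamma|<\pi/4 .
\end{equation}
Here $C(u)=|\sin2\gamma|$, and the rays $a,b$ are determined by $u$. If $u$ is real, $a$ and $b$ can be taken real. For two such rays $u_i,u_j$ put
\begin{equation}
  \alpha_{ij}=\arcsin|\langle a_i|a_j\rangle|,\quad
  \beta_{ij}=\arcsin|\langle b_i|b_j\rangle|,\quad
  g_{ij}=\langle e_i|e_j\rangle,\quad
  h_{ij}=\langle e_i|\tilde e_j\rangle .
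\end{equation}
Then $|g_{ij}|=\sin\alpha_{ij}\sin\beta_{ij}$ and $|h_{ij}|=\cos\alpha_{ij}\cos\beta_{ij}$. Let $T_{ij}=|g_{ij}/h_{ij}|$, with $T_{ij}=0$ if $h_{ij}=0$, and let
\begin{equation}
  G(T)=\arctan^2\sqrt T\le T .
\end{equation}

\begin{lemma}\label{PAIR}
If $u_i$ and $u_j$ are orthogonal and have concurrence at most $\eps<1$, then
\begin{equation}\label{THREE}
  T_{ij}\le\eps,\qquad
  \alpha_{ij}\beta_{ij}\le G(T_{ij}),\qquad
  \alpha_{ij}\beta_{ij}\le T_{ij}\,|h_{ij}|^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the indices on $g,h,T,\alpha,\beta$. One has $\langle\tilde e_i|\tilde e_j\rangle=\bar g$ and $\langle\tilde e_i|e_j\rangle=\bar h$. So the real and imaginary parts of $\langle u_i|u_j\rangle=0$ read
\begin{equation}\label{ORT}
\begin{split}
  \cos(\gamma_i-\gamma_j)\,\mathrm{Re}\,g+\sin(\gamma_i+\gamma_j)\,\mathrm{Re}\,h&=0,\\
  \cos(\gamma_i+\gamma_j)\,\mathrm{Im}\,g-\sin(\gamma_i-\gamma_j)\,\mathrm{Im}\,h&=0 .
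\end{split}
\end{equation}
With $t_k=\tan\gamma_k$, the ratio $\sin(\gamma_i\pm\gamma_j)/\cos(\gamma_i\mp\gamma_j)$ equals $(t_i\pm t_j)/(1\pm t_it_j)$. The function $(s+t)/(1+st)$ increases in both variables on $(-1,1)$. Hence these ratios have modulus at most $2\tau/(1+\tau^2)\le\eps$, where $\tau=\max(|t_i|,|t_j|)$. It follows that $|g|\le\eps|h|$.

If $g=0$, then $\alpha\beta=0$ and the proof is complete. Otherwise $\tan\alpha\tan\beta=T$. The function $s\mapsto\ln\arctan e^s$ is concave, since its derivative is $\sin2\theta/(2\theta)$ with $\theta=\arctan e^s$. This gives $\alpha\beta\le G(T)$.

The last inequality follows from the classical bound $\theta\le\sin\theta\,\cos^{-1/3}\theta$ on $[0,\pi/2)$. The latter holds because its right side has derivative $\frac23\cos^{2/3}\theta+\frac13\cos^{-4/3}\theta\ge1$.
\end{proof}

Now choose independent uniformly distributed unit vectors $\mathbf n,\mathbf m\in\mathbb R^3$. Denoting Bloch vectors by bold letters, set
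\begin{equation}\label{RAND}
  \val{u}=1\iff \mathbf n\cdot\mathbf a>0\ \text{ and }\ \mathbf m\cdot\mathbf b>0,
\end{equation}
and $\val{u}=0$ otherwise. This value depends on the ray alone. Say that (\ref{RAND}) \textit{fails} on a context if the number of true rays in it is not one.

\begin{lemma}\label{FAIL}
If $C(\Sigma)<1$, the valuation \textnormal{(\ref{RAND})} fails on $\Sigma=\{u_1,\dots,u_4\}$ with probability at most $2W(\Sigma)/\pi^2$, where
\begin{equation}
  W(\Sigma)=\sum_{i<j}\alpha_{ij}\beta_{ij}\le6\,C(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
The angle between $\mathbf a_i$ and $\mathbf a_j$ is $\pi-2\alpha_{ij}$, so both have a positive product with $\mathbf n$ with probability $\alpha_{ij}/\pi$. Thus the number $Y$ of true rays satisfies $\mathbb E\,Y=1$ and $\mathbb E\binom Y2=W(\Sigma)/\pi^2$. The first equality gives $\Pr[Y=0]=\mathbb E\max(Y-1,0)$. Therefore $\Pr[Y=0]$ and $\Pr[Y\ge2]$ are each at most $\mathbb E\binom Y2$. The bound on $W$ follows from Lemma \ref{PAIR}.
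\end{proof}

The lower bound of Theorem \ref{TEPR} is now immediate. The ray $Z$ is true under (\ref{RAND}) with probability $1/4$. An $\eps$-collection of fewer than $\pi^2/(48\eps)$ contexts contains a failure with probability less than $1/4$. So it has a total admissible valuation with $\val{Z}=1$, and this valuation gives values to $X_\pm$.

\begin{theorem}\label{TLOW}
The following bounds hold.
\begin{enumerate}
\item[(i)] Every KS collection satisfies $\sum_{\Sigma\in\mathcal O}C(\Sigma)\ge\pi^2/12$.
\item[(ii)] $N_{\mathbb R}(\eps)\ge\pi^2/(4G(\eps))$ for $0<\eps\le1/9$.
\item[(iii)] $N(\eps)\ge(2^{-1/6}-o(1))\,\pi^2/(4\eps)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is trivial if some $C(\Sigma)=1$. Otherwise the valuation (\ref{RAND}) must always fail somewhere on a KS collection, and Lemma \ref{FAIL} yields
\begin{equation}\label{BUDGET}
  \sum_{\Sigma\in\mathcal O}W(\Sigma)\ge\frac{\pi^2}{2}.
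\end{equation}
This proves (i). The other two parts require sharper bounds on $W$.

\textit{Part (ii).} By (\ref{BUDGET}), it suffices to show that $W(\Sigma)\le2G(\eps)$ for a real context with $C(\Sigma)\le\eps\le1/9$. Take all vectors in (\ref{SCH}) real, so that $\Theta$ exchanges $e_i$ and $\tilde e_i$. The matrix $S_{ij}=\langle u_i|\Theta|u_j\rangle$ is symmetric, orthogonal and traceless, with diagonal entries $c_i=\sin2\gamma_i$. For $i\ne j$, equation (\ref{ORT}) gives
\begin{equation}
  S_{ij}=\cos(\gamma_i-\gamma_j)\,h_{ij}+\sin(\gamma_i+\gamma_j)\,g_{ij}
  =\frac{\cos2\gamma_i\,\cos2\gamma_j}{\cos(\gamma_i-\gamma_j)}\;h_{ij}.
\end{equation}
Since $\sum_{j\ne i}S_{ij}^2=\cos^22\gamma_i$, it follows that
\begin{equation}\label{ROW}
  \sum_{j\ne i}h_{ij}^2\le\frac1{1-\eps^2}\qquad\text{for each } i .
\end{equation}

Put $d_{ij}=|c_i+c_j|/2$. Because $\sum c_i=0$, one has $d_{12}=d_{34}$, $d_{13}=d_{24}$ and $d_{14}=d_{23}$. For the same reason, every signed sum of the three numbers $(c_1+c_j)/2$, $j=2,3,4$, equals $\pm c_k$ for some $k$. Hence
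\begin{equation}\label{SUMD}
  d_{12}+d_{13}+d_{14}\le\eps .
\end{equation}
Also $\cos^2(\gamma_i\pm\gamma_j)\ge1-\eps^2$, and (\ref{ORT}) gives $T_{ij}\le d_{ij}/\cos^2(\gamma_i-\gamma_j)$.

Label the rays so that $|h_{12}|$ is the largest of the six numbers $|h_{ij}|$, and write $d=d_{12}$. Each of the pairs $13,14,23,24$ shares an index with $12$, so (\ref{ROW}) gives $h_{ij}^2\le1/(2-2\eps^2)$ for them. By (\ref{THREE}) and (\ref{SUMD}), their total contribution to $W$ is at most
\begin{equation}\label{FOUR}
  2^{-1/3}(1-\eps^2)^{-4/3}\cdot2(\eps-d)\le1.62\,(\eps-d).
\end{equation}

For the pair $12$, one has $|c_1-c_2|\le2(\eps-d)$ and $c_1-c_2=2\cos(\gamma_1+\gamma_2)\sin(\gamma_1-\gamma_2)$. Thus $|\tan(\gamma_1-\gamma_2)|\le(\eps-d)/(1-\eps^2)$. Using $d(\eps-d)\le\eps^2/4$, one finds
\begin{equation}
  T_{12}\le d+\frac{d(\eps-d)^2}{(1-\eps^2)^2}\le\eps-0.99\,(\eps-d).
\end{equation}
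On $(0,1/9]$,
\begin{equation}
  G'(T)=\frac{\arctan\sqrt T}{\sqrt T\,(1+T)}\ge\frac{1-T/3}{1+T}\ge\frac{13}{15},
\end{equation}
and so $\alpha_{12}\beta_{12}\le G(\eps)-0.85(\eps-d)$. The same estimate holds for the pair $34$. Adding (\ref{FOUR}) gives $W(\Sigma)\le2G(\eps)$.

\textit{Part (iii).} By (\ref{BUDGET}), it suffices to show that $\limsup W(\Sigma)/\eps\le2^{7/6}$ along any sequence of contexts with $C(\Sigma)\le\eps\to0$. By compactness, one may assume that the rays $u_i$, and hence the rays $e_i$, converge to a product context.

In a product context, the first ray is orthogonal to two others on the same particle. Those two rays share a factor, and so do the remaining two. Therefore, after a local unitary, a relabelling and possibly an exchange of the particles, the limit is
\begin{equation}
  |0\rangle\otimes r(\varphi_1),\quad|0\rangle\otimes r(\varphi_2),\quad
  |1\rangle\otimes r(\varphi_3),\quad|1\rangle\otimes r(\varphi_4),
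\end{equation}
where $(\varphi_1,\dots,\varphi_4)=(0,\frac\pi2,\varphi,\varphi+\frac\pi2)$ and $0\le\varphi\le\frac\pi2$. In this limit
\begin{equation}
  h_{12},h_{34}\to0,\qquad|h_{13}|,|h_{24}|\to\sin\varphi,\qquad|h_{14}|,|h_{23}|\to\cos\varphi .
\end{equation}
If $\varphi$ is $0$ or $\frac\pi2$, then (\ref{THREE}) already gives $W\le2\eps+o(\eps)$. Assume then that $0<\varphi<\frac\pi2$.

Let $i\in\{1,2\}$ and $j\in\{3,4\}$. Choose the phases anew so that $a_i$ and $a_j$ are positive multiples of $(1,x_i)$ and $(-\bar x_j,1)$, and so that $b_k\to r(\varphi_k)$ for all $k$. Then $x_k\to0$ and $u_k\propto e_k+\eta_k\tilde e_k$, where $\eta_k$ is complex and $|\eta_k|\le\eps/2+o(\eps)$. With $\Delta_{ij}=\varphi_j-\varphi_i$, one has
\begin{equation}
  g_{ij}=(\bar x_i-\bar x_j)(\cos\Delta_{ij}+o(1)),\qquad h_{ij}=\sin\Delta_{ij}+o(1).
\end{equation}
Orthogonality reads $g_{ij}+\eta_jh_{ij}+\bar\eta_i\bar h_{ij}+\bar\eta_i\eta_j\bar g_{ij}=0$. Writing $y_i=\bar\eta_i$ and $y_j=\eta_j$, one obtains
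\begin{equation}\label{LIN}
  \bar x_j-\bar x_i=(y_i+y_j)\tan\Delta_{ij}+o(\eps),\qquad T_{ij}=|y_i+y_j|+o(\eps).
\end{equation}
Here $\tan\Delta_{ij}$ is $\tan\varphi$ for the pairs $13,24$ and $-\cot\varphi$ for the pairs $14,23$. Add the first equation of (\ref{LIN}) for $13$ and $24$, and subtract it for $14$ and $23$. The left sides cancel, leaving $y_1+y_2+y_3+y_4=o(\eps)$.

Put $P=y_1+y_3$ and $Q=y_1+y_4$. Up to $o(\eps)$, one then has $T_{13}=T_{24}=|P|$, $T_{14}=T_{23}=|Q|$ and $P+Q=y_1-y_2$, while $P-Q=y_3-y_4$. The parallelogram law gives $|P|^2+|Q|^2\le\eps^2+o(\eps^2)$. By (\ref{THREE}), the Cauchy--Schwarz inequality and the concavity of $x^{2/3}$,
\begin{equation}
\begin{split}
  W&\le2|P|\sin^{2/3}\varphi+2|Q|\cos^{2/3}\varphi+o(\eps)\\
  &\le2\eps\big(\sin^{4/3}\varphi+\cos^{4/3}\varphi\big)^{1/2}+o(\eps)
  \le2^{7/6}\eps+o(\eps).
\end{split}
\end{equation}
This proves (iii).
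\end{proof}

Part (i) is a quantitative form of the two-spin theorem of \cite{Bengtsson,WK}. Product contexts contribute nothing to the sum, however many are pasted in. Two further remarks show that the phenomenon does not depend on the conventions adopted.

\textit{Pasting along all common elements.} In \cite{Bolotin}, blocks are identified along every subspace they share, including planes. The upper bounds of this paper then hold a fortiori, and the lower bounds on the number of contexts lose at most a factor of $4$. To see this, note that a context determines three splittings $\mathcal H=E\oplus E^\perp$ into planes. For each splitting that occurs, fix one context $\Sigma_E$ having it. For every other context $\Sigma$ having it, add the context formed by the rays of $\Sigma$ in $E$ and the rays of $\Sigma_E$ in $E^\perp$. This multiplies the size by at most $4$ and adds no rays. A total admissible valuation of the enlarged collection gives $E$ the same value in every original block that contains it.

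\textit{Counting rays.} KS sets are often defined as finite sets of rays in which \textit{every} orthogonal pair is forbidden to be jointly true, and every context must contain a true ray. If all concurrences are at most $\eps<1/4$, such a set has at least
\begin{equation}\label{RAYS}
  \frac{1}{4\eps\,(1+\ln(1/4\eps))}
\end{equation}
entangled rays. Indeed, $|\mathbf n\cdot\mathbf a|$ and $|\mathbf m\cdot\mathbf b|$ are independent and uniform on $[0,1]$, so their product is at most $4\eps$ with probability $4\eps(1+\ln(1/4\eps))$. With fewer entangled rays than (\ref{RAYS}), some choice of $\mathbf n,\mathbf m$ makes this product greater than $4\eps$ for every entangled ray and positive for every product ray.

Give each ray the pair of signs of $\mathbf n\cdot\mathbf a$ and $\mathbf m\cdot\mathbf b$. If $u_i$ and $u_j$ receive the same pair, then $2\alpha_{ij}\ge|\mathbf n\cdot\mathbf a_i|$ and $2\beta_{ij}\ge|\mathbf m\cdot\mathbf b_i|$, and likewise with $j$ on the right. For orthogonal rays this is impossible, because $\alpha_{ij}\beta_{ij}\le\eps$ in general and $\alpha_{ij}\beta_{ij}=0$ if both are product rays. So the four rays of any context receive four different pairs, and (\ref{RAND}) meets all the constraints.

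\section{The structure of the smallest pastings}

It remains to exhibit collections that meet the lower bounds. The first half of the next proof is the parity construction of \cite{EL,Favacchio}, written in Schmidt coordinates so that the concurrence can be read off.

\begin{theorem}\label{TUP}
Let $p,q\ge3$ be odd and let
\begin{equation}
  c_0=\tan\frac{\pi}{2p}\,\tan\frac{\pi}{2q}.
\end{equation}
For every $c\in[c_0,1]$ there is a KS collection of at most $pq$ contexts in which every ray has concurrence exactly $c$. For $c=c_0$ it can be chosen real.
\end{theorem}

\begin{proof}
Let $R_t$ be the rotation of $\mathbb R^2$ through the angle $t$. Choose $\gamma$ with $\sin2\gamma=c_0$, and put
\begin{equation}
  U=\cos\gamma\,|00\rangle+\sin\gamma\,|11\rangle,\qquad
  V=\cos\gamma\,|11\rangle-\sin\gamma\,|00\rangle .
\end{equation}
Direct multiplication gives
\begin{equation}\label{IP}
\begin{split}
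  \langle U|R_s\otimes R_t|U\rangle&=\cos s\cos t+c_0\sin s\sin t,\\
  \langle V|R_s\otimes R_t|V\rangle&=\cos s\cos t-c_0\sin s\sin t,\\
  \langle U|R_s\otimes R_t|V\rangle&=\cos2\gamma\,\sin s\sin t .
\end{split}
\end{equation}
Take $\lambda=\frac\pi2-\frac\pi{2p}$ and $\mu=\frac\pi2+\frac\pi{2q}$, so that $\cos\lambda\cos\mu+c_0\sin\lambda\sin\mu=0$. Define
\begin{equation}
  U_{j,k}=(R_{j\lambda}\otimes R_{k\mu})\,U,\qquad V_{j,k}=(R_{j\lambda}\otimes R_{k\mu})\,V .
\end{equation}
Since $p\lambda$ and $q\mu$ are multiples of $\pi$, these rays depend only on $j$ modulo $p$ and $k$ modulo $q$. All of them have concurrence $c_0$. By (\ref{IP}), each of the sets
\begin{equation}
  \Sigma_{j,k}=\{U_{j,k},\;U_{j+1,k+1},\;V_{j+1,k},\;V_{j,k+1}\}
\end{equation}
is a context. Under a total admissible valuation, the sum of the values over all $pq$ index pairs $(j,k)$ would be $pq$, which is odd. But every $U_{j,k}$ and every $V_{j,k}$ enters this sum twice. Hence the collection is a real KS collection.

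Now apply the unitary $D=\exp(i\kappa\Theta)$ to every ray. Orthogonality is preserved, so the result is again a KS collection. The matrix $D$ is symmetric and commutes with $\Theta$. For a real unit vector $u$, therefore,
\begin{equation}
  (Du)^T\Theta(Du)=u^Te^{2i\kappa\Theta}\Theta u=\cos2\kappa\;u^T\Theta u+i\sin2\kappa .
\end{equation}
Thus all the new rays have the same concurrence $(c_0^2\cos^22\kappa+\sin^22\kappa)^{1/2}$. It runs from $c_0$ to $1$ as $\kappa$ runs from $0$ to $\pi/4$.
\end{proof}

\begin{corollary}
A set of rays in $\mathcal H$ that is invariant under local unitaries contains a KS collection if and only if it contains an entangled ray.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{TLOW}(i). For sufficiency, the set contains all rays of some concurrence $c>0$, and Theorem \ref{TUP} applies with large $p$ and $q$.
\end{proof}

\begin{corollary}
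The bounds \textnormal{(\ref{MAINR})} and \textnormal{(\ref{MAINC})} hold. For every odd $p\ge5$,
\begin{equation}
  N_{\mathbb R}\!\left(\tan^2\frac{\pi}{2p}\right)=p^2,
\end{equation}
and $N_{\mathbb R}(\eps)>p^2$ for every smaller $\eps>0$.
\end{corollary}

\begin{proof}
Put $M=\pi/(2\arctan\sqrt\eps)$, so that $M^2=\pi^2/(4G(\eps))\sim\pi^2/(4\eps)$. Apply Theorem \ref{TUP} with $p=q$ equal to the least odd integer not below $M$. This gives $N(\eps)\le N_{\mathbb R}(\eps)\le p^2<(M+2)^2$. The lower bounds are Theorem \ref{TLOW}(ii) and (iii). Finally, $\eps=\tan^2(\pi/2p)$ gives $M=p$, smaller $\eps$ gives $M>p$, and $\tan^2(\pi/10)<1/9$.
\end{proof}

The order of growth is the same for any fixed number $n\ge2$ of spins. Suppose that every ray lies within an angle $\delta$ of a product ray. Tensoring the contexts $\Sigma_{j,k}$ with the $z$-basis of the other $n-2$ spins preserves the parity argument, so $O(1/\delta)$ contexts suffice. Conversely, fix a nearest product ray for each ray and apply (\ref{RAND}) with $n$ independent hemispheres. The product rays assigned to two orthogonal rays have overlap at most $2\delta$. As $\arcsin x\le\pi x/2$, both rays are true with probability at most $2^{-n}\cdot2\delta$. The proof of Lemma \ref{FAIL} then bounds the probability of failure on one context by $2^{n+1}\delta$. Hence at least $2^{-n-1}/\delta$ contexts are needed.

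\section{Concluding remarks}

To deny the counter-factual value used in the EPR inference, one does not have to give up pasting, and one does not need the whole Hilbert lattice either. If only product blocks are pasted, that value is consistent. If blocks of arbitrarily small positive concurrence are allowed, finitely many of them make it contradictory. Likewise, the valuation of the product states cannot be extended outwards to cover even one full class of locally equivalent entangled states.

What remains of the classical picture at weak entanglement is the size of the contradiction. The concurrences of the pasted blocks must add up to a fixed positive amount, so halving the concurrence asymptotically doubles the number of real blocks required.

Three quantities are not determined exactly here. For complex rays, the limiting values of $\eps N(\eps)$ are only confined between $2.198$ and $2.468$. The constants in Theorem \ref{TEPR} are not optimized. Finally, the bound (\ref{RAYS}) on the number of entangled rays is a logarithmic factor below the $O(1/\eps)$ rays used in Theorem \ref{TUP}.

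\end{document}
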